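# Solitary wave shedding and shock steepening in the dispersive Riemann problem for the Benjamin–Bona–Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove long-time results for the BBM equation $u_t+uu_x=u_{xxt}$ with a smoothed step of width $\xi$ joining $u_-$ to $u_+$. Every sufficiently narrow increasing step with $-1<u_-/u_+<1/3$ sheds a depression that never disperses and is at least as deep as a solitary wave must be. This determines the limit of the previously unknown lower shedding threshold. Nothing is shed when $u_->0$ and the relative jump is below a constant times $\xi^{2/7}$, so the $\xi^{1/2}$ law proposed for the upper threshold fails as $\xi\to0$. Symmetric decreasing steps of any width steepen linearly in time, at least as fast as the self-similar dispersive Lax shock, and we give a necessary and sufficient condition for convergence to that profile. Any asymmetry of the end states rules out convergence to the Lax shock in $L^2\cap L^3$.

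## 1. Introduction

The Benjamin–Bona–Mahony (BBM) equation [1]
$$u_t+uu_x=u_{xxt}\tag{1.1}$$
is a dispersive regularization of the Hopf equation $u_t+uu_x=0$. Its dispersive Riemann problem has the initial data
$$u_0(x)=\frac{u_++u_-}{2}+\frac{u_+-u_-}{2}\tanh\frac{x}{\xi}.\tag{1.2}$$
The equation is not integrable and has only three independent conservation laws [6]. This problem has therefore been studied by formal asymptotics and simulation.

El, Hoefer and Shearer [3] found that a narrow, symmetric, increasing step persists as a slowly decaying expansion shock. They also saw an asymmetric one shed solitary waves. Congy, El, Hoefer and Shearer [2] then classified the wave patterns for broad and narrow steps. Three parts of their classification concern us.

- Increasing steps shed depression solitary waves when $u_-/u_+$ lies in a window, found numerically to be about $(-0.68,0.23)$ at $\xi=0.1$. The dependence of the lower threshold on $\xi$ was left unknown. For the upper threshold, an approximate mass and energy balance gave [2, Sec. 5.3]
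$$u_+/u_-=1+\tfrac92\sqrt{21\xi/5}+O(\xi).\tag{1.3}$$
- For $u_+=-u_-<0$, simulations approach a self-similar profile $g(xt)$, called the dispersive Lax shock.
- A slight asymmetry of the end states destroys this profile in simulations.

Later work constructed fronts joining constant states to periodic waves [4] and studied the hyperbolicity of the BBM modulation equations [5]. We know of no earlier proof of any of the three statements above.

We use the relative entropy method of Dafermos and DiPerna [7, 8], with a smoothed rarefaction wave in the spirit of [9]. We also use the familiar fact that a negative Hamiltonian obstructs dispersion. The difficulty is that the relevant Hamiltonian is not negative initially, and one must show that it becomes so. We do this with two convexity estimates, both obtained from positive test functions as in Kaplan's method [10]. One is a BBM version of the Hopf–Lax inequality [11]. The other shows that the expansion shock of [3] minimizes a family of weighted fluxes through the step.

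Section 2 states the results. Section 3 collects the basic identities, and Section 4 treats rarefactions and expansion shocks. Shedding is proved in Section 5, decreasing steps are studied in Section 6, and Section 7 lists what remains open.

## 2. The BBM Riemann problem: summary of results

Equation (1.1) is invariant under $u\mapsto-u(-x,t)$ and $u\mapsto\lambda u(x,\lambda t)$. We may thus assume $u_-+u_+\ge0$ and normalize one amplitude.

*Increasing steps, $u_-<u_+$.* Let $r=\min(u_+,\max(u_-,x/t))$ be the rarefaction wave. The depression solitary waves on the background $u_-$ are
$$u_-+3(c-u_-)\,\mathrm{sech}^2\Big(\tfrac12\sqrt{1-u_-/c}\,(x-ct)\Big),\qquad c<\min(u_-,0).$$
Their minimum values fill exactly the half-line below
$$u_*=\min(u_-,-2u_-).$$
We measure shedding by
$$\mathcal S=\liminf_{t\to\infty}\int_{\mathbb R}(u_*-u)_+\,(u-r)^2\,dx ,$$
and say that the step *sheds* if $\mathcal S>0$. Each emitted depression solitary wave contributes a positive amount to $\mathcal S$. Finite-energy radiation that decays uniformly contributes nothing.

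**Theorem 1 (shedding).** *Let $u_+-u_-=2$, $|u_-|<1$, $\gamma=1-|u_-|$ and $0<\xi\le1$. There are absolute constants $C,C_0$ such that*
$$\mathcal S\ \ge\ \frac{\gamma^4}{4\xi}-C\xi^{-2/3}.$$
*If $\gamma\ge C_0\xi^{1/12}$, then $\mathcal S>0$ and $\min_xu(x,t)\le u_*-\gamma^4/16$ for all sufficiently large $t$.*

**Theorem 2 (no shedding).** *There is an absolute constant $\kappa>0$ such that, if $u_-=1$, $0<\xi\le1$ and $0<u_+-1\le\kappa\xi^{2/7}$, then $u\ge\frac12$ for all $x$ and all $t\ge0$.*

Without normalization, Theorem 1 applies when half the jump exceeds $|u_-|$. After adjusting the constants, the two theorems give the following classification.

| Ratio of end states | Behavior |
|---|---|
| $-1+C\xi^{1/12}\le u_-/u_+\le\frac13-C\xi^{1/12}$ | sheds, with $\mathcal S\gtrsim\xi^{-1}$ at a fixed ratio |
| $1-\kappa\xi^{2/7}\le u_-/u_+<1$ | does not shed |

The lower threshold therefore tends to $-1$, and the region of expansion shocks without shedding collapses onto the symmetric line. Since $\xi^{1/2}\ll\xi^{2/7}$, formula (1.3) cannot be the small-$\xi$ asymptotics of the upper threshold.

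*Decreasing steps, $u_->u_+$.* Let $g$ be the odd, regular solution of
$$(\eta g')'=\tfrac12(g^2-1),\qquad g(0)=0,\quad g'(0)=-\tfrac12,\tag{2.1}$$
which is the profile introduced in [2].

**Theorem 3 (symmetric steps).** *Let $u_\pm=\mp1$ and let $\xi>0$ be arbitrary.*

(a) *For $t\ge1$, we have $-Ct\le u_x(0,t)\le-t/2+Ct^{2/3}$, with $C=C(\xi)$.*

(b) *As $t\to\infty$, the following are equivalent:*

- (i) $u_x(0,t)/t\to-\frac12$;
- (ii) $u(\eta/t,t)\to g(\eta)$ in $C^1_{\rm loc}(\mathbb R)$;
- (iii) $\|u(\cdot,t)+\operatorname{sgn}\|_{L^2}^2=o(t)$.

(c) *If $u\le2$ for all $x>0$ and all large $t$, then (i)–(iii) hold, with error $O(t^{-1/2})$ in (i) and (ii).*

Every elevation solitary wave on the background $-1$ rises above $2$, whereas $g\le0$ for $\eta>0$. So the dispersive Lax shock can fail to form only if the solution reaches solitary wave height at arbitrarily late times.

**Theorem 4 (asymmetric steps).** *Let $\Delta=u_--u_+>0$, $\sigma=\frac12(u_-+u_+)>0$ and $\xi>0$. Let $S=u_\pm$ for $\pm(x-\sigma t)>0$ be the Lax shock. There is $C=C(u_\pm,\xi)$ such that, for $t\ge1$,*
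$$\int\Big(\tfrac12S(u-S)^2+\tfrac16(u-S)^3\Big)dx\ \ge\ \frac{\sigma\Delta^3}{12}\,t-Ct^{2/3}.$$

In particular, $u(\lambda\,\cdot,\lambda)$ does not converge to $S(\cdot,1)$ in $L^2\cap L^3$ as $\lambda\to\infty$, however small $\sigma$ is.

## 3. Conservation laws and a Hopf–Lax inequality

We write $\|\cdot\|$ for the $L^2$ norm in $x$.

### 3.1 Nonlocal form and relative energies

Let $N=(1-\partial_x^2)^{-1}$ be convolution with $\frac12e^{-|x|}$, and put $P=N(u^2/2)\ge0$. Then
$$u_t+P_x=0,\qquad u_{xt}=\tfrac12u^2-P,\qquad |P_x|\le P.\tag{3.1}$$
The other two conservation laws are
$$\big(\tfrac12u^2+\tfrac12u_x^2\big)_t+\big(uP-\tfrac16u^3\big)_x=0,\qquad \big(\tfrac16u^3\big)_t+\tfrac12\big(P^2-P_x^2\big)_x=0.\tag{3.2}$$

Let $G$ be a smooth function with the same end states as $u$, and with residual $f=G_t+GG_x-G_{xxt}$. The difference $w=u-G$ satisfies $w_t=-N\partial_x(Gw+\frac12w^2)-Nf$. Define
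$$\mathcal E=\tfrac12\int(w^2+w_x^2),\qquad \mathcal H=\int\big(\tfrac12Gw^2+\tfrac16w^3\big).$$
Integration by parts and the skew-adjointness of $N\partial_x$ give
$$\mathcal E'=-\tfrac12\int G_xw^2-\int fw,\qquad \mathcal H'=\tfrac12\int G_tw^2-\int\big(Gw+\tfrac12w^2\big)Nf.\tag{3.3}$$

The first equation in (3.1) is an ordinary differential equation for $u-u_0$ in $H^k\cap L^1$, $k\ge1$. Taking $G=u_0$ in (3.3) bounds $\|u-u_0\|_{H^1}$ on finite time intervals. The solution is therefore smooth and global.

### 3.2 The potential along rays

Define
$$m(x,t)=\int_0^xu_0\,dy-\int_0^tP(x,t')\,dt',\qquad \tau(t)=-m(0,t).$$
Then $m_x=u$ and $m_t-m_{xxt}=-\frac12u^2$. The function $\tau$ is the total flux through $x=0$.

Let $\Psi$ be the probability density on $(-1,1)$ proportional to $e^{-1/(1-z^2)}$. Fix $t_0\ge1$ and set
$$s=t+t_0,\qquad\theta=s^{1/3},\qquad\psi_s(x)=\theta^{-1}\Psi(x/\theta),\qquad\tilde m=(\psi_s-\psi_s'')*m .$$
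If $u(\cdot,t)$ is within $L^2$ distance $W$ of a function bounded by $K$, then
$$|m(x,t)-m(y,t)|\le K|x-y|+W|x-y|^{1/2},\qquad|\tilde m-m|\le C(K\theta+W\theta^{1/2}).\tag{3.4}$$

To a ray $X(t)=x_0+ct$ we attach
$$\psi=\psi_s(x-X),\qquad v=c+\frac{x-X}{3s},\qquad b=v-c-\frac{(v\psi)_{xx}}{\psi},$$
where $b$ is defined on $\{\psi>0\}$. Note that $\psi_t+(v\psi)_x=0$.

**Lemma 1.** *For $|c|\le K$,*
$$\frac{d}{dt}\tilde m(X(t),t)=\frac{c^2}{2}+\frac12\int\psi b^2-\frac12\int\psi\,(u-c-b)^2,\qquad\int\psi b^2\le C_Ks^{-4/3}.\tag{3.5}$$
*Hence, if $0\le t_1<t_2$ and $|x_2-x_1|\le K(t_2-t_1)$,*
$$\tilde m(x_2,t_2)\le\tilde m(x_1,t_1)+\frac{(x_2-x_1)^2}{2(t_2-t_1)}+C_K.\tag{3.6}$$

*Proof.* We have $\tilde m(X,t)=\int(\psi-\psi_{xx})m$. Its time derivative is
$$-\tfrac12\int\psi u^2+\int\big(v\psi-(v\psi)_{xx}\big)u=\int\psi\big((c+b)u-\tfrac12u^2\big).$$
Completing the square and using $\int\psi b=0$ gives the identity. Since $\int(\Psi'^2+\Psi''^2)/\Psi<\infty$, we have $\int\psi b^2\le C_K(\theta^2s^{-2}+\theta^{-4})\le C_Ks^{-4/3}$. This is integrable in time, so (3.6) follows. ∎

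## 4. Rarefactions and expansion shocks

In Sections 4 and 5 we have $u_-<u_+$, $|u_\pm|\le3$ and $0<\xi\le1$. All constants are absolute.

### 4.1 Rarefaction waves

Let $R(\cdot,t)=\psi_s*r(\cdot,s)$, and let $\psi^c,v^c,b^c$ be attached to the ray $x=cs$. Since $r(x,s)=u_-+\int_{u_-}^{u_+}\mathbf 1_{x>cs}\,dc$,
$$R_x=\int_{u_-}^{u_+}\psi^c\,dc\in[0,1/s],\qquad R_t=-\int_{u_-}^{u_+}v^c\psi^c\,dc.\tag{4.1}$$
On the support of $\psi^c$,
$$|R-c|\le2s^{-2/3},\qquad|v^c-c|\le\tfrac13s^{-2/3}.\tag{4.2}$$

The residual of $R$ is $f=\int[(R-v^c)\psi^c+(v^c\psi^c)_{xx}]\,dc=O(s^{-5/3})$. It vanishes at distance greater than $\theta$ from the points $u_\pm s$. Indeed, there $R$ equals $u_-$, $u_+$ or $x/s$, each of which solves (1.1). Thus $\|f\|\le Cs^{-3/2}$.

For $G=R$, or any translate of $R$, (3.3) and $R_x\ge0$ now give
$$\|w(t)\|_{H^1}\le\|w(0)\|_{H^1}+Ct_0^{-1/2}\qquad(t\ge0).\tag{4.3}$$
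Also $\|R-r\|\to0$ as $t\to\infty$.

### 4.2 The flux through a narrow step

From here to the end of Section 5.2 we assume the hypotheses of Theorem 1 and take $t_0=\xi^{-2/3}$ and $G=R$. Initially $|w|\le2$, $\|w\|^2\le Ct_0$ and $\|w_x\|^2=\frac4{3\xi}+O(1/t_0)$. Therefore
$$\mathcal E(0)=\frac{2}{3\xi}+O(\xi^{-2/3}),\qquad\mathcal H(0)=O(\xi^{-2/3}),\qquad\sup_{t\ge0}\|w\|_{H^1}^2\le\frac4{3\xi}+C\xi^{-2/3}.\tag{4.4}$$

Let $a(t)=(1+\xi t/2)^{-1}$. The inner solution of [3] is $Z=a(t)\tanh(x/\xi)$, and it satisfies
$$Z_{xt}=\tfrac12Z^2-\tfrac12a^2$$
exactly. Comparison with (3.1) shows that it carries the flux $a^2/2$. The next lemma says that the true flux is at least this large in weighted averages. Let $d\pi_\nu=-(a^\nu)'\,dt$, a probability measure on $(0,\infty)$.

**Lemma 2.** *For $1\le\nu\le2/\xi$,*
$$\int\tau\,d\pi_\nu\ \ge\ \frac1{(\nu+1)\xi}-C\xi^{-1/2}.$$

*Proof.* Let $\chi$ be the probability density proportional to $\mathrm{sech}^{2/\nu}(x/\xi)$, and put $\varphi=a^\nu\chi>0$. We have
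$$(a^\nu)'=-\frac{\nu\xi}{2}a^{\nu+1},\qquad\chi'=-\frac{2}{\nu\xi}\tanh(x/\xi)\,\chi,$$
so $\varphi_{xt}=Z\varphi$. The function $z=u-Z$ satisfies
$$z_{xt}=Zz+\tfrac12z^2-\big(P-\tfrac12a^2\big),\qquad z_x(x,0)=0.$$
Multiply by $\varphi$ and integrate by parts in $t$ and then in $x$. The terms linear in $z$ cancel, leaving
$$\int_0^T\!\!\int\varphi\big(P-\tfrac12a^2\big)=\tfrac12\int_0^T\!\!\int\varphi z^2-a(T)^\nu\int\chi\,z_x(x,T)\,dx .$$
By (4.4), $\|z_x\|$ is bounded in time, so the last term tends to zero as $T\to\infty$.

Put $\tau_\chi(t)=\int_0^t\!\int\chi P$. Tonelli's theorem gives
$$\int\tau_\chi\,d\pi_\nu=\int_0^\infty\!\!\int\varphi P\ \ge\ \frac12\int_0^\infty a^{\nu+2}\,dt=\frac1{(\nu+1)\xi}.$$
It remains to compare $\tau_\chi$ with $\tau$. From $e^{-|y|}\le\mathrm{sech}\,y\le2e^{-|y|}$ we get $\int|x|\chi\le2\nu\xi\le4$. Since $\tau_\chi(t)=\int\chi\,[m(x,0)-m(x,t)]\,dx$, estimates (3.4) and (4.4) give $|\tau_\chi-\tau|\le C\xi^{-1/2}$. ∎

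## 5. Solitary wave shedding

### 5.1 Loss of Hamiltonian in the fan

Set
$$\mu=\max(-u_-,0),\qquad\mathcal G=\mathcal H+\mu\mathcal E,\qquad d(c,t)=\tfrac12c^2t-\tilde m(cs,t).$$
Note that $c+\mu\ge0$ for $c\in[u_-,u_+]$.

**Lemma 3.** *Uniformly for $t\ge0$ and $c\in[u_-,u_+]$, we have $d(c,t)\ge-C\xi^{-2/3}$ and*
$$\mathcal G(t)+\int_{u_-}^{u_+}(c+\mu)\,d(c,t)\,dc=\frac{2\mu}{3\xi}+O(\xi^{-2/3}).\tag{5.1}$$

*Proof.* We have $d(c,0)=O(t_0)$. By (3.5),
$$\partial_td=\tfrac12\int\psi^c(u-c-b^c)^2\,dx+O(s^{-4/3}).\tag{5.2}$$
This proves the lower bound.

Next, (3.3), (4.1), (4.4) and $\|Nf\|+\|Nf\|_\infty\le2\|f\|$ give
$$\mathcal G'=-\tfrac12\int_{u_-}^{u_+}\!\!\int(v^c+\mu)\,\psi^cw^2\,dx\,dc+O(\xi^{-1}s^{-3/2}).$$
Here $\iint\psi^cw^2=\int R_xw^2\le C/(\xi s)$. We make two replacements in this integral.

- By (4.2), replacing $v^c$ by $c$ costs $O(\xi^{-1}s^{-5/3})$.
- We have $u-c-b^c=w+(R-c-b^c)$ and $\int\psi^c(R-c-b^c)^2\le Cs^{-4/3}$. By Cauchy–Schwarz, replacing $w$ by $u-c-b^c$ costs $O(\xi^{-1/2}s^{-7/6}+s^{-4/3})$.

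Each error has time integral $O(\xi^{-2/3})$, because $s\ge\xi^{-2/3}$. Comparison with (5.2) shows that the left side of (5.1) changes by $O(\xi^{-2/3})$. Its initial value is given by (4.4). ∎

### 5.2 The threshold for shedding: proof of Theorem 1

*Step 1: from the step to the fan.* Fix $t_1\ge0$. Apply (3.6) between $(0,t_1)$ and $(cs,t)$, where the slope is at most $4$ for large $t$. Since $s^2/(t-t_1)-t\to t_1+2t_0$,
$$\liminf_{t\to\infty}d(c,t)\ge-\tilde m(0,t_1)-\tfrac12c^2t_1-Ct_0 .$$
By (3.4) and (4.4), $|\tilde m(0,t_1)+\tau(t_1)|\le C\xi^{-2/3}a(t_1)^{-1/3}$. Hence, for a suitable constant $C_1$,
$$\liminf_{t\to\infty}d(c,t)\ \ge\ L(c):=\sup_{t\ge0}\Big\{\tau(t)-\tfrac12c^2t-C_1\xi^{-2/3}a(t)^{-1/3}\Big\}.\tag{5.3}$$
The function $L$ is even. Taking $t=0$ shows that $L\ge-C_1\xi^{-2/3}$.

*Step 2: two lower bounds for $L$.* For $\nu\ge1$ we have $\int a^{-1/3}d\pi_\nu=\nu/(\nu-\frac13)\le\frac32$.

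For each $c\in(0,1)$, first choose $t$ in (5.3) with $a(t)=c$. Then $\frac12c^2t=c(1-c)/\xi$, and the measure $dc$ corresponds to $\pi_1$. Lemma 2 with $\nu=1$ gives
$$\int_0^1L\,dc\ \ge\ \frac1{2\xi}-\frac1{6\xi}-C\xi^{-2/3}=\frac1{3\xi}-C\xi^{-2/3}.\tag{5.4}$$

Next fix $0<c\le1-\xi$, and average the expression in braces in (5.3) against $\pi_\nu$ with $\nu=(1+c)/(1-c)$. Since $\int t\,d\pi_\nu=2/((\nu-1)\xi)$, Lemma 2 gives
$$L(c)\ \ge\ \frac1\xi\Big(\frac1{\nu+1}-\frac{c^2}{\nu-1}\Big)-C\xi^{-2/3}=\frac{(1-c)^2}{2\xi}-C\xi^{-2/3}.\tag{5.5}$$
The final bound also holds for $1-\xi<c\le1$, because $L\ge-C_1\xi^{-2/3}$.

*Step 3: the Hamiltonian becomes negative.* If $u_-<0$, then $u_-=-\mu$, and the evenness of $L$ gives
$$\int_{u_-}^1(c+\mu)L\,dc=2\mu\int_0^1L\,dc+\int_{\mu}^1(c-\mu)L\,dc .$$
If $u_-\ge0$, then $\mu=0$, and we write $c=(c-u_-)+u_-$. The remaining terms, including the range $1<c<u_+$, are bounded below using $L\ge-C_1\xi^{-2/3}$. In both cases (5.4) and (5.5) yield
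$$\int_{u_-}^{u_+}(c+\mu)L\,dc\ \ge\ \frac{2\mu}{3\xi}+\frac1{2\xi}\int_{|u_-|}^1(c-|u_-|)(1-c)^2\,dc-C\xi^{-2/3}.$$
The last integral equals $\gamma^4/12$. The term $2\mu/(3\xi)$ exactly cancels the initial value in (5.1). By Lemma 3, (5.3) and Fatou's lemma,
$$\limsup_{t\to\infty}\mathcal G(t)\le-\frac{\gamma^4}{24\xi}+C\xi^{-2/3}.\tag{5.6}$$

*Step 4: a persistent depression.* Since $R\ge u_-$ and $2u_-+3\mu=-u_*$,
$$6\mathcal G\ge\int(u+2R+3\mu)\,w^2\ge-\int(u_*-u)_+\,w^2 .$$
The solution is bounded uniformly in time and $\|R-r\|\to0$, so $w$ may be replaced by $u-r$ in the limit. With (5.6), this proves the bound on $\mathcal S$.

If $\gamma\ge C_0\xi^{1/12}$ with $C_0$ large, then for all large $t$
$$\int(u_*-u)_+w^2\ge\frac{\gamma^4}{8\xi},\qquad\|w\|^2\le\frac2\xi .$$
Hence $\max_x(u_*-u)\ge\gamma^4/16$. ∎

### 5.3 Small jumps: proof of Theorem 2

Put $\delta=u_+-1$, $t_0=\delta^{-3/2}$ and $G(x,t)=R(x+t_0,t)$. At $t=0$, the function $G$ rises from $1$ to $1+\delta$ within $|x|\le2\delta^{-1/2}$, with slope at most $\delta^{3/2}$. Thus
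$$\|w(0)\|\le C\delta^{3/4},\qquad\|w_x(0)\|\le C\delta\xi^{-1/2},\qquad\int_0^\infty\|f\|\,dt\le C\delta^{3/4}.$$
By (4.3), $\|w_x\|\le C(\delta^{3/4}+\delta\xi^{-1/2})$ for all time. By (4.1) and (4.2), $G_t\le0$.

As long as $\|w\|_\infty\le1$, we have $\frac13\|w\|^2\le\mathcal H\le\frac76\|w\|^2$, and (3.3) gives $\mathcal H'\le C\|f\|\,\mathcal H^{1/2}$. Hence $\|w\|\le C\delta^{3/4}$, and
$$\|w\|_\infty^2\le\|w\|\,\|w_x\|\le C\big(\delta^{3/2}+\delta^{7/4}\xi^{-1/2}\big).$$
For $\delta\le\kappa\xi^{2/7}$ with $\kappa$ small, the right side is at most $\frac14$. Since $\|w(0)\|_\infty\le\delta$, continuity extends this bound to all $t\ge0$. Finally, $u\ge G-\frac12\ge\frac12$. ∎

The balance leading to (1.3) omits the energy of the linear wavetrain, as its authors note. Theorem 2 shows that this omission changes the scaling as $\xi\to0$.

## 6. Dispersive Lax shocks

In this section $t_0=1$, and constants may depend on $u_\pm$ and $\xi$. Let $V(h)=\frac12h^2-\frac16h^3$.

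### 6.1 The self-similar profile

**Lemma 4.** *The solution of (2.1) is global. It satisfies $-\sqrt3\le g\le0$ for $\eta\ge0$, $g(\infty)=-1$, and $\int_0^\infty g'^2\,d\eta=\frac23$.*

*Proof.* Local existence follows by contraction from $g'=\frac1{2\eta}\int_0^\eta(g^2-1)$. With $k=1+g$, the equation reads $(\eta g')'=-V'(k)$. The function $F=\frac12\eta g'^2+V(k)$ satisfies
$$F(0)=\tfrac13,\qquad F'=-\tfrac12g'^2.$$
This confines $k$ to $[1-\sqrt3,1]$, where $0\le V\le kV'$. It also gives global existence, $g'\in L^2(0,\infty)$ and $g'=O(\eta^{-1/2})$.

Multiplying the equation by $k/\eta$ gives
$$\int_1^\Lambda kV'(k)\frac{d\eta}{\eta}=-[kg']_1^\Lambda+\int_1^\Lambda\Big(g'^2-\frac{kg'}{\eta}\Big)d\eta,$$
which is bounded in $\Lambda$. So $\int_1^\infty F\,d\eta/\eta<\infty$. Since $F$ decreases, $F\to0$, and the remaining claims follow. ∎

### 6.2 Symmetric steps: proof of Theorem 3

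The solution is odd. Put $h=u+1$ on $x>0$, with $\|h\|$ taken over $(0,\infty)$, and set $Q(t)=\tau(t)-t/2$. By (3.1),
$$u_x(x,t)=u_0'(x)+\tfrac12\int_0^tu^2\,dt'-\int_0^tP\,dt',\qquad e^{-|x|}\tau(t)\le\int_0^tP\,dt'\le e^{|x|}\tau(t).\tag{6.1}$$
In particular, $u_x(0,t)=-1/\xi-t/2-Q(t)$. Multiplying (1.1) by $h$ and integrating over $x>0$ gives
$$\tfrac12\int_0^\infty(h^2+u_x^2)\,dx=\frac t3+Q(t)+\text{const}.\tag{6.2}$$
Now integrate (3.5) along the ray $x=y-t$, $0\le t\le y$. Using $\tilde m(y,0)=-y+O(1)$ and (3.4), we find for $y\ge1$
$$Q(y)=\tfrac12\int_0^y\!\!\int\psi\,(u+1-b)^2\,dx\,dt+O\big(y^{1/3}+y^{1/6}\|h(y)\|\big).\tag{6.3}$$

*Part (a).* If $Q(y)<0$, then (6.2) gives $\|h(y)\|^2\le Cy$. So (6.3) implies $Q(y)\ge-Cy^{2/3}$, which is the upper bound on $u_x(0,t)$.

For the lower bound, fix a large $t$, write $\tau=\tau(t)\ge t/3$, and let $x_1=\frac18(\tau t)^{-1/2}$. Suppose that $|u|\le\frac12\sqrt{\tau/t}$ on $[0,x]\times[0,t]$ for some $x\le x_1$. Then (6.1) gives $|u_x|\le2\tau$ there, and hence $|u|\le\frac14\sqrt{\tau/t}$.

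By continuity, the assumed bound holds up to $x_1$. Then (6.1) gives $u_x(x,t)\le-\tau/2$ on $[0,x_1]$. By (6.2),
$$\tfrac1{32}\tau^{3/2}t^{-1/2}\le\int_0^\infty u_x^2\,dx\le2\tau+C,$$
so $\tau\le Ct$.

*Part (b), (i)⇔(ii).* Clearly (ii) implies (i). For the converse, set
$$U(X,T)=u(X/\lambda,\lambda T),\qquad\varepsilon(\lambda)=\lambda^{-1}\big(1+\sup_{t\le\lambda}|Q|\big).$$
On $[0,\Lambda]\times[0,1]$, for large $\lambda$, (6.1) and part (a) give
$$U_X=\tfrac12\int_0^T(U^2-1)\,dT'+O_\Lambda(\varepsilon),\qquad U(0,T)=0 .$$
The function $g(XT)$ satisfies the same relations with no error term. Under (i), $\varepsilon\to0$. Gronwall's inequality in $X$, applied to $\sup_T|U-g(XT)|$ while this quantity is at most $1$, yields
$$\|u(\cdot/\lambda,\lambda)-g\|_{C^1[0,\Lambda]}\le C_\Lambda\,\varepsilon(\lambda).\tag{6.4}$$
With oddness, this is (ii).

*Part (b), (ii)⇒(iii).* By (ii) and Lemma 4, $\liminf t^{-1}\int_0^\infty u_x^2\ge\frac23$. Since $Q=o(t)$, (6.2) forces $\|h\|^2=o(t)$.

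*Part (b), (iii)⇒(i).* Integrate (6.3) over $T\le y\le2T$. We have $\int\psi\,dy\le1$, and $\psi$ vanishes for $x<-\theta$. By oddness, $\int_{-\theta}^\infty(u+1)^2\le3\|h\|^2+8\theta$. Therefore
$$\int_T^{2T}Q\,dy\le C\int_0^{2T}(\|h\|^2+\theta)\,dt+CT^{5/3}=o(T^2).$$
We also know that $Q\ge-Ct^{2/3}$ and $Q'\ge-\frac12$. If $Q(T)\ge\epsilon T$ with $0<\epsilon\le1$, the integral would be at least $\frac12\epsilon^2T^2-o(T^2)$. Hence $Q=o(t)$, which is (i).

*Part (c).* Let $\Pi=P-\frac12$. Then $V'(h)=\Pi_{xx}-\Pi$ and $h_t=-\Pi_x$, so
$$V(h)_t=\tfrac12(\Pi^2-\Pi_x^2)_x .$$
At $x=0$ we have $\Pi_x=0$ and $\Pi=Q'$. It follows that
$$\frac{d}{dt}\int_0^\infty V(h)\,dx=-\tfrac12Q'(t)^2 .$$
If $u\le2$, then $V(h)\ge0$. So $Q'\in L^2(0,\infty)$ and $|Q|\le C\sqrt t$. Now apply (6.4). ∎

### 6.3 Asymmetric steps: proof of Theorem 4

Let $w=u-S$ and $M(t)=\int_{-\infty}^{\sigma t}w\,dx$. The total mass $\int w$ is constant. Integrating (3.2), and expanding $u^2-S^2$ and $u^3-S^3$ in powers of $w$, gives
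$$\tfrac12\int(w^2+u_x^2)=\frac{\Delta^3}{12}t-\Delta M+\text{const},\tag{6.5}$$
$$\int\big(\tfrac12Sw^2+\tfrac16w^3\big)=\sigma\Big(\frac{\Delta^3}{12}t-\Delta M\Big)+\text{const}.\tag{6.6}$$
Differentiating in time shows that
$$M(t)=m(\sigma t,t)-\big(\sigma u_--\tfrac12u_-^2\big)t+M(0).$$
Apply (3.6) along the ray of slope $u_-$ that ends at $(\sigma t,t)$. This ray starts in $x<0$, where $\tilde m(x,0)=u_-x+O(1)$. Hence
$$\tilde m(\sigma t,t)\le\big(\sigma u_--\tfrac12u_-^2\big)t+C .$$
By (3.4), $M\le C(t^{1/3}+t^{1/6}\|w\|)$ for $t\ge1$. If $M>0$, then (6.5) gives $\|w\|^2\le Ct$. In all cases, therefore, $M\le Ct^{2/3}$, and (6.6) completes the proof. ∎

## 7. Conclusions and Outlook

A sufficiently narrow increasing step sheds a persistent depression whenever half its jump exceeds $|u_-|$. The step forces more flux through the origin than the rarefaction wave requires, and the excess drives the relative Hamiltonian negative. This gives the limit of the lower shedding threshold in [2] and two-sided bounds on the upper one. For decreasing steps, the same Hopf–Lax inequality gives linear steepening on the symmetric line and a linearly growing defect off it.

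Several questions remain open.

- Theorem 1 proves that depressions of solitary wave depth persist. It does not prove that they separate into individual solitary waves.
- The ratios between $1/3$ and $1-\kappa\xi^{2/7}$ are not classified, and we do not know whether $1/3$ is sharp.
- The exponents $1/12$ and $2/7$ are not claimed to be optimal. The constants have not been evaluated, so Theorems 1 and 2 do not decide a specific width such as $\xi=0.1$.
- We have not proved unconditional convergence to the dispersive Lax shock. Theorem 3 reduces it to the one-sided bound $u\le2$ on $x>0$.
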